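\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\be}{\mathbf e}
\newcommand{\SH}{\mathbb H}
\newcommand{\SX}{\mathbb X}
\newcommand{\SN}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conditionality of quasi-greedy bases]{A short proof of the conditionality bounds for quasi-greedy bases in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrig\'os and Wojtaszczyk proved that the conditionality constants of a
quasi-greedy basis in a Hilbert space are $O((\log N)^\al)$ for some $\al<1$,
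that $\al<1/2$ is possible for besselian or hilbertian bases, and that both
ranges are optimal. We give short, self-contained proofs of these statements.
The three upper bounds come from one induction, which uses no duality and
improves the exponent in the general case. The examples come from one explicit
family of norms.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-greedy bases, introduced by Konyagin and Temlyakov \cite{KT}, are those
for which keeping the largest terms of an expansion is a stable operation.
They need not be unconditional, and this note concerns how conditional they
can be in a Hilbert space.

We first fix notation. Let $\{\be_j\}_{j=1}^\infty$ be a normalized basis of a
real or complex Banach space $\SX$. For $x=\sum_j a_j\be_j$ and a finite set
$A\subset\SN$, put
\[
S_Ax=\sum_{j\in A}a_j\be_j,\qquad \|x\|_2=\Big(\sum_j|a_j|^2\Big)^{1/2}.
\]
We call $S_\La x$ a \emph{greedy sum} of $x$ if $|a_i|\ge|a_j|$ whenever
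$i\in\La$ and $j\notin\La$. Ties may be broken in any way, and $\La$ may be
empty. The basis is \emph{quasi-greedy} with constant $K\ge1$ if
\begin{equation}\label{K}
\|S_\La x\|\le K\|x\|\quad\text{for every greedy sum $S_\La x$ of every $x\in\SX$.}
\end{equation}
By \cite{Wo}, such a $K$ exists exactly when the greedy sums of each $x$
converge to $x$. The basis is \emph{besselian} if $\|x\|_2\le C\|x\|$, and
\emph{hilbertian} if $\|x\|\le C\|x\|_2$, for all finitely supported $x$. Its
\emph{conditionality constants} are
\[
k_N=\sup_{|A|\le N}\|S_A\|.
\]

Every quasi-greedy basis has $k_N=O(\log N)$ \cite{DKK}, and in general Banach
spaces nothing better is true \cite{GHO}. For Hilbert spaces, a question from
\cite{TYY} was settled by the following two theorems of Garrig\'os and
Wojtaszczyk \cite{GW}. We state the first with the exponent given by our proof.

\begin{theorem}\label{Th1}
Let $\{\be_j\}$ be a normalized quasi-greedy basis with constant $K$ in a
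Hilbert space $\SH$, and put
\[
\dt=\sqrt{1-K^{-2}},\qquad \al=\log_2(1+\dt)<1.
\]
Then there is $c=c(K)$ such that
\[
k_N\le c\,(\log N)^\al,\qquad N\ge2.
\]
If the basis is also besselian or hilbertian, then $k_N=O((\log N)^{\al/2})$.
\end{theorem}

\begin{theorem}\label{Th2}
For each $\al\in(0,1)$, the separable infinite-dimensional Hilbert space has a
normalized quasi-greedy basis such that, for some $c_\al>0$,
\[
k_N\ge c_\al(\log N)^\al,\qquad N\ge2.
\]
When $\al<1/2$ there is such a basis which is besselian, and another which is
hilbertian.
\end{theorem}

The proof of Theorem \ref{Th1} in \cite{GW} iterates an estimate for the angle
between a greedy sum and its remainder. It also draws on two lemmas of
\cite{GHO}, on the embedding $\ell^{2,1}\hookrightarrow\SH$ of \cite{Wo}, and,
for hilbertian bases, on the theorem of \cite{DKKT} that the dual basis is
quasi-greedy. The bound was extended to superreflexive spaces in \cite{AAGHR}.
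It also follows from the Lorentz space embeddings of \cite{ABW}, which are
obtained by the methods of Gurarii--Gurarii \cite{GG} and James \cite{J}
together with duality.

In \S2 we keep the angle estimate, reproving it, and dispense with the other
ingredients. We show that, for $|A|\le N$ and $N\ge2$,
\begin{equation}\label{two}
\|S_Ax\|\le c\,(\log N)^{\al/2}\|S_Ax\|_2,\qquad
\|S_Ax\|_2\le c\,(\log N)^{\al/2}\|x\|,
\end{equation}
and all of Theorem \ref{Th1} can be read off from this. The first inequality
is implicit in \cite{GW}, and factoring $S_A$ through a sequence space is a
familiar device \cite{An,ABW}. The new point is the direct proof of the second
inequality. We damp the large coefficients of $x$, or else the small ones, by
the factor $\dt$, and apply the induction hypothesis to the two resulting
vectors. The induction starts from coefficients of almost equal size, where
averaging over signs is enough.

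Theorem \ref{Th2} is proved in \S3. We use the construction of Dilworth,
Kalton and Kutzarova \cite{DKK,AADK}, which for $\ell^2$ amounts to the
Olevskii construction of \cite{Wo,GW}. The simplest proof of its
quasi-greediness that we know is in \cite[\S2]{AABW}. It combines two Lorentz
space embeddings with a bound for $\|S_B\|$ when $|B|<\min B$. We follow that
argument, but compare a greedy sum of length $N$ with the partial sum of length
$N/2$ rather than $N$. The embeddings are then not needed. As input we use a
single weight, with a zero and a pole, for all three kinds of example. This
avoids the $A_2$ theory, the rotated direct sum and the passage to the dual
basis in \cite{GW}. We do not discuss the extensions to $L^p$ given there.

\section{Proof of Theorem \ref{Th1}}

Write $u\succcurlyeq v$ if $u$ is a greedy sum of $u+v$. The first inequality
below, and the estimate \eqref{angle} behind it, are from
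\cite[Lemma 2.2]{GW}. The second inequality is our substitute for duality.

\begin{lemma}\label{L1}
If $u\succcurlyeq v$, then
\begin{align}
\|u+v\|^2&\le(1+\dt)\big(\|u\|^2+\|v\|^2\big),\label{up}\\
\|u+\dt v\|^2+\|\dt u+v\|^2&\le(1+\dt)\,\|u+v\|^2.\label{down}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma=\|u\|^2+\|v\|^2$ and $\rho=2\operatorname{Re}\langle u,v\rangle$.
For $\dt<s\le1$ we have $u\succcurlyeq\pm sv$, so
$(1-s^2)\|u\|^2\le K^{-2}\|u\|^2\le\|u\pm sv\|^2$.
Expand, divide by $s$ and let $s\to\dt$ to get
\begin{equation}\label{angle}
|\rho|\le\dt\sigma.
\end{equation}
The right side minus the left side equals $\dt\sigma-\rho$ in \eqref{up}, and
$(1-\dt)(\dt\sigma+\rho)$ in \eqref{down}.
\end{proof}

Fix $r=1+\frac1{8K^2}$. The two norms are comparable on vectors whose nonzero
coefficients agree in size up to the factor $r$. This is a perturbation of the
democracy estimate of \cite{Wo}.

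\begin{lemma}\label{L2}
Let $y=\sum_{j\in B}b_j\be_j$, where $0<t\le|b_j|\le rt$ for $j\in B$. Then
\[
\|y\|\le3K\|y\|_2\qquad\text{and}\qquad\|y\|_2\le5K\|y\|.
\]
\end{lemma}

\begin{proof}
Let $n=|B|$ and $|\omega_j|=1$. Every subsum of $\sum_{j\in B}\omega_j\be_j$
is a greedy sum of it. Hence the norms of the vectors
$\sum_{j\in B}\pm\omega_j\be_j$ are within a factor $2K$ of one another. The
mean of their squares is $n$, so
\[
\frac{\sqrt n}{2K}\le\Big\|\sum_{j\in B}\omega_j\be_j\Big\|\le2K\sqrt n .
\]
By convexity the upper bound holds whenever $|\omega_j|\le1$, and so
$\|y\|\le2Krt\sqrt n$. Now take $\omega_j=b_j/|b_j|$. Since
$|b_j-t\omega_j|\le(r-1)t$,
\[
\|y\|\ge\frac{t\sqrt n}{2K}-2K(r-1)t\sqrt n=\frac{t\sqrt n}{4K}.
\]
The lemma follows, because $t\sqrt n\le\|y\|_2\le rt\sqrt n$ and $r\le9/8$.
\end{proof}

We now show that the ratio $r$ can be squared repeatedly, at the cost of a
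factor $1+\dt$ each time.

\begin{lemma}\label{L3}
Let $x=\sum_ja_j\be_j\in\SH$, let $m\ge0$ be an integer, and suppose that
$0<t\le|a_j|\le r^{2^m}t$ for all $j\in A$. Then, with $C_m=100K^4(1+\dt)^m$,
\[
\|S_Ax\|^2\le C_m\|S_Ax\|_2^2\qquad\text{and}\qquad
\|S_Ax\|_2^2\le C_m\|x\|^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all $x$, $A$ and $t$ at once. For $m=0$ the first
inequality is contained in Lemma \ref{L2}. For the second, let
$B=\{j: t\le|a_j|\le rt\}\supset A$. Then $S_Bx$ is a difference of two greedy
sums of $x$, and therefore
\[
\|S_Ax\|_2\le\|S_Bx\|_2\le5K\|S_Bx\|\le10K^2\|x\|.
\]

Let $m\ge1$, and put
\[
E=\{j:|a_j|>r^{2^{m-1}}t\},\qquad A'=A\cap E,\qquad A''=A\setminus E.
\]
On each of $A'$ and $A''$ the coefficients satisfy the hypothesis with $m-1$
in place of $m$, for a suitable $t$. As $S_{A'}x\succcurlyeq S_{A''}x$,
inequality \eqref{up} gives
\[
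\|S_Ax\|^2\le(1+\dt)\big(\|S_{A'}x\|^2+\|S_{A''}x\|^2\big)
\le(1+\dt)C_{m-1}\|S_Ax\|_2^2 .
\]
Next let $u=S_Ex$ and $v=x-u$, so that $u\succcurlyeq v$. The coefficients of
$x$ agree with those of $u+\dt v$ on $A'$, and with those of $\dt u+v$ on
$A''$. Applying the induction hypothesis to these two vectors, and then
\eqref{down}, we get
\begin{align*}
\|S_Ax\|_2^2&=\|S_{A'}(u+\dt v)\|_2^2+\|S_{A''}(\dt u+v)\|_2^2\\
&\le C_{m-1}\big(\|u+\dt v\|^2+\|\dt u+v\|^2\big)
\le(1+\dt)C_{m-1}\|x\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $N\ge2$, $|A|\le N$ and $S_Ax\ne0$, and put $\mu=\max_{j\in A}|a_j|$. The
terms of $S_Ax$ with $|a_j|<\mu/N$ contribute at most $\mu$ to either norm.
This is harmless in \eqref{two}, since $\mu\le\|S_Ax\|_2$ and, by \eqref{K}
with $|\La|=1$, $\mu\le K\|x\|$. Lemma \ref{L3} applies to the other terms,
with $t=\mu/N$ and the least $m$ such that $r^{2^m}\ge N$. For this $m$,
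\[
(1+\dt)^m=(2^m)^\al\le\Big(\frac{2\log N}{\log r}\Big)^\al .
\]
This proves \eqref{two}, with $c$ depending only on $K$.

Together, the two inequalities in \eqref{two} give $k_N\le c^2(\log N)^\al$.
For a hilbertian basis the first of them holds without the logarithm, and for
a besselian basis the second does. In either case $k_N=O((\log N)^{\al/2})$.
\end{proof}

\begin{remark}
The exponent obtained in \cite{GW} for general quasi-greedy bases is
$\frac12\log_2\min\big\{\frac{1+\dt}{1-\dt},\,2(1+\dt)\big\}$.
When $K>1$ both entries of the minimum exceed $(1+\dt)^2$, so the exponent in
Theorem \ref{Th1} is strictly smaller.
\end{remark}

\section{Proof of Theorem \ref{Th2}}

\subsection{Building quasi-greedy bases}

Call a finite set $B\subset\SN$ \emph{admissible} if it is empty or
$|B|\le2\min B$. For instance, every subset of a dyadic block
\[
I_k=\{j\in\SN:2^k\le j<2^{k+1}\},\qquad k\ge0,
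\]
is admissible. The following is a variant of the criterion in
\cite[\S2.2]{AABW}.

\begin{lemma}\label{crit}
A normalized basis of a Banach space $\SX$ is quasi-greedy if there is a
constant $C$ such that, for all $x\in\SX$ and all admissible $B$,
\begin{equation}\label{adm}
\|S_Bx\|\le C\|S_Bx\|_2\qquad\text{and}\qquad\|S_Bx\|_2\le C\|x\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_\La x$ be a greedy sum with $\La\ne\emptyset$. Put
$t=\min_{j\in\La}|a_j|$ and $n=\lfloor|\La|/2\rfloor$, and write
\[
S_\La x=S_{[1,n]}x+S_Bx-S_Dx,\qquad
B=\La\setminus[1,n],\quad D=[1,n]\setminus\La .
\]
The partial sum operators $S_{[1,n]}$ are uniformly bounded. The set $B$ is
admissible, so $\|S_Bx\|\le C^2\|x\|$. Also $|B|\ge n$, whence
$t\sqrt n\le\|S_Bx\|_2\le C\|x\|$. Since $|a_j|\le t$ on $D$, we conclude that
\[
\|S_Dx\|\le\sum_{2^k\le n}\|S_{D\cap I_k}x\|
\le Ct\sum_{2^k\le n}2^{k/2}\le4Ct\sqrt n\le4C^2\|x\|.\qedhere
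\]
\end{proof}

Now let $\{x_k\}_{k=0}^\infty$ be a normalized basis of a Hilbert space $\cX$,
and let $\be_j$ be the unit vectors in the space $c_{00}$ of finitely supported
sequences. The vectors $v_k=2^{-k/2}\sum_{j\in I_k}\be_j$ are orthonormal in
$\ell^2$. For $x\in c_{00}$ put $\la_k(x)=\langle x,v_k\rangle_{\ell^2}$ and
$Qx=x-\sum_k\la_k(x)v_k$, so that
\begin{equation}\label{pyth}
\|x\|_2^2=\|Qx\|_2^2+\sum_k|\la_k(x)|^2 .
\end{equation}
Following \cite{DKK}, we replace $v_k$ by $x_k$ and define
\begin{equation}\label{norm}
\|x\|^2=\|Qx\|_2^2+\Big\|\sum_k\la_k(x)\,x_k\Big\|_\cX^2 .
\end{equation}
This norm comes from an inner product. Let $\SH$ be the completion of $c_{00}$.

\begin{proposition}\label{P1}
The vectors $\be_j$ form a normalized quasi-greedy basis of $\SH$. If
$\{x_k\}$ is besselian, or hilbertian, then $\{\be_j\}$ has the same property.
\end{proposition}

\begin{proof}
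The normalization and the last assertion follow on comparing \eqref{pyth} with
\eqref{norm}. Let $M$ be the basis constant of $\{x_k\}$, so that
$|\la_k(x)|\le2M\|x\|$.

Let $B$ be admissible, with $\min B\in I_\ell$. Then $|B|\le2^{\ell+2}$, and
the numbers $s_k=\|S_Bv_k\|_2=(2^{-k}|B\cap I_k|)^{1/2}$ satisfy
\[
\sum_ks_k\le\sum_{k\ge\ell}2^{(\ell+2-k)/2}<7 .
\]
By Cauchy--Schwarz, $|\la_k(S_Bx)|\le s_k\|S_Bx\|_2$. Hence, for $x\in c_{00}$,
\begin{align*}
\|S_Bx\|&\le\|QS_Bx\|_2+\sum_k|\la_k(S_Bx)|\le8\,\|S_Bx\|_2,\\
\|S_Bx\|_2&\le\|S_BQx\|_2+\sum_ks_k|\la_k(x)|\le(1+14M)\|x\|,
\end{align*}
which is \eqref{adm}.

For $n\in I_k$ we have $S_{[1,n]}=S_{[1,2^k)}+S_{[2^k,n]}$. The first operator
keeps or deletes whole blocks, so its norm is at most $M$ by \eqref{norm}. The
second is uniformly bounded by \eqref{adm}. Thus $\{\be_j\}$ is a basis of
$\SH$. By density \eqref{adm} holds on $\SH$, and Lemma \ref{crit} applies.
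\end{proof}

\subsection{A highly conditional basis}

The use of power weights to make the trigonometric system conditional goes
back to Babenko \cite{Ba}. For weights with both a zero and a pole, see
\cite{STW,Ni}. The proof of the basis property below is the easy half of the
Helson--Szeg\H{o} theorem \cite{HS}, and the kernel estimates are like those
in \cite[\S3.2]{GW}.

Fix $\beta,\ga\in[0,1)$, on which the implicit constants below may depend.
Using principal branches, put
\[
F(z)=c\,\frac{(1-z)^\beta}{(1+z)^\ga},\qquad
w(t)=|F(e^{it})|\approx\frac{|t|^\beta}{(\pi-|t|)^\ga}\quad(|t|<\pi),
\]
where $c>0$ is chosen so that $\int_{-\pi}^\pi w=1$. Let $\cX$ be the closure
in $L^2(w\,dt)$ of the polynomials in $z=e^{it}$. For real scalars, take
polynomials with real coefficients and the real part of the inner product.

\begin{proposition}\label{P2}
The monomials $\{z^k\}_{k=0}^\infty$ form a normalized basis of $\cX$, which is
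besselian if $\beta=0$ and hilbertian if $\ga=0$. For $m\ge1$ the polynomial
$D_m(z)=\sum_{k=0}^{m-1}z^k$ satisfies
\begin{equation}\label{dir}
\|D_m(z)\|_\cX^2\lesssim m^{1-\beta},\qquad
\|D_m(-z)\|_\cX^2\gtrsim m^{1+\ga}.
\end{equation}
\end{proposition}

\begin{proof}
For $0<|t|<\pi$,
\[
|\arg F(e^{it})|=\tfrac12\big(\beta(\pi-|t|)+\ga|t|\big)
\le\theta:=\tfrac\pi2\max\{\beta,\ga\}<\tfrac\pi2,
\]
so $\operatorname{Re}F(e^{it})\ge w(t)\cos\theta$. Moreover
$\int_{-\pi}^\pi F(e^{it})e^{ikt}\,dt=0$ for $k\ge1$. Indeed, this holds for
$F(se^{it})$, $0<s<1$, by Cauchy's theorem, and dominated convergence applies
as $s\to1$ because $|1+se^{it}|\ge\frac12|1+e^{it}|$.

If $p$ is a partial sum of a polynomial $f$, then $(f-p)\bar p$ has only
positive frequencies, and so $\int(f-p)\bar pF=0$. Therefore
\[
\cos\theta\,\|p\|_\cX^2\le\operatorname{Re}\int p\,\bar p\,F
=\operatorname{Re}\int f\,\bar p\,F\le\|f\|_\cX\|p\|_\cX ,
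\]
and $\{z^k\}$ is a basis with constant at most $1/\cos\theta$. The weight is
bounded away from zero if $\beta=0$, and bounded if $\ga=0$. Parseval's
identity then gives the besselian and hilbertian assertions.

Since $|D_m(e^{it})|\le\min\{m,\pi/|t|\}$, the range $|t|\ge\pi/2$ contributes
at most $4$ to $\|D_m\|_\cX^2$. Hence
\[
\|D_m(z)\|_\cX^2\lesssim1+\int_0^\infty\min\{m,1/t\}^2\,t^\beta\,dt
\lesssim m^{1-\beta}.
\]
For $t=\pi-s$ with $0<s<1/m$ we have
$\operatorname{Re}D_m(-e^{it})=\sum_{k<m}\cos ks\ge m/2$, so
\[
\|D_m(-z)\|_\cX^2\gtrsim m^2\int_0^{1/m}s^{-\ga}\,ds\ge m^{1+\ga}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Th2}}

Apply Proposition \ref{P1} with $x_k=z^k$. Given $N\ge2$, let
$m=\lfloor\log_2N\rfloor$ and $x=\sum_{k<m}v_k$, and let $A$ be the union of
the blocks $I_k$ with $k<m$ even. Then $|A|\le N$ and
$2S_Ax-x=\sum_{k<m}(-1)^kv_k$. As $k_N\ge1$ and $Qv_k=0$, we get from
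\eqref{norm} and \eqref{dir} that
\[
3k_N\ge\frac{\|2S_Ax-x\|}{\|x\|}=\frac{\|D_m(-z)\|_\cX}{\|D_m(z)\|_\cX}
\gtrsim(\log N)^{(\beta+\ga)/2}.
\]
For $\al<1$ take $\beta=\ga=\al$. For $\al<1/2$, the choice
$(\beta,\ga)=(0,2\al)$ gives a besselian basis, and $(\beta,\ga)=(2\al,0)$
gives a hilbertian one. \qed

\end{document}
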